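\documentclass[10pt,journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\dist}{\mathrm{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{defn}{Definition}

\title{Sampling Without the Logarithm:\\ Basis Pursuit for Discrete Bandlimited Spaces with Unknown Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of a discrete signal of length $N$ from some of its values when its Fourier transform is supported on an unknown set of $d$ frequencies. Cand\`es, Romberg and Tao showed that $\ell^1$ minimization succeeds with $O(d\log N)$ uniformly random samples. A logarithmic factor is necessary for uniform sampling, and also for Gaussian measurements. We show that it is not necessary for $\ell^1$ minimization. For every $N$ and $d$ we construct a random sampling set of size $O(d)$ such that, for any fixed spectrum, with probability at least $0.99$ ordinary basis pursuit recovers all signals with that spectrum. No assumption is made on the locations, amplitudes or phases of the frequencies. For approximately sparse signals the error is within a factor $O((N/d)^\varepsilon)$ of the best possible. There are applications to continuous-time signals and to centrally symmetric polytopes.
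\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{uppose} that a signal $f\colon\Z_N\to\C$ belongs to the bandlimited space $\BB^\JJ$, meaning that its discrete Fourier transform $\FF f$ vanishes outside a set $\JJ$ of $d$ frequencies, and that we observe $f$ on an index set $\II$. If $\JJ$ is known then $d$ samples suffice. They can even be taken on a \emph{universal sampling set}, which does not depend on $\JJ$; such sets were characterized for prime powers $N$ by Osgood, Siripuram and Wu \cite{OSW}. If $\JJ$ is unknown the standard method is basis pursuit \cite{CDS},
\begin{equation}\label{eq:BP}
\text{minimize } \|\FF g\|_1 \quad\text{subject to } g=f \text{ on } \II .
\end{equation}
Cand\`es, Romberg and Tao \cite{CRT} proved that \eqref{eq:BP} returns any fixed $f\in\BB^\JJ$ with high probability when $\II$ is a uniformly random set of size $Cd\log N$. The relation between these two theories is raised as a topic for further work in \cite{OSW}. The most visible difference is the logarithm, and we ask whether basis pursuit needs it.

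There are good reasons to expect that it does. For uniformly random $\II$ the logarithm is forced by the Dirac comb \cite{CRT}. For Gaussian measurements and real signals, basis pursuit has a sharp threshold at about $2d\log(N/d)$ measurements when $d/N$ is small \cite{DT}, \cite{ALMT}. Any matrix with which basis pursuit recovers \emph{all} $d$-sparse vectors has at least $cd\log(N/d)$ rows \cite{LN}, \cite{FPRU}. The earlier results we know of in which $\ell^1$ minimization needs only $O(d)$ measurements restrict the signal, to nonnegative coefficients \cite{DTpos} or to frequencies spaced at least a constant times $N/d$ apart \cite{CFG}.

We will show that $O(d)$ samples suffice for every signal, in the same probabilistic sense as in \cite{CRT}. The program \eqref{eq:BP} is unchanged, and only the distribution of $\II$ is new. Write $e(t)=e^{2\pi i t}$.

\begin{defn}\label{def:certify}
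Let $0<\gamma\le1$. An index set $\II$ \emph{certifies} $\JJ$ \emph{with margin} $\gamma$ if for every $s\colon\JJ\to\C$ with $|s|\le1$ there is a function
\[
v(j)=\sum_{t\in\II}y_t\,e(jt/N),\qquad j\in\Z_N,
\]
with $v=s$ on $\JJ$ and $|v|\le1-\gamma$ outside $\JJ$.
\end{defn}

In Section \ref{sec:general} we recall why this property guarantees recovery. In Section \ref{sec:main} we state the main result, that one random set of size $O(d)$ certifies any given $\JJ$ with high probability, and we construct the set. The proof is in Section \ref{sec:proof}. In Section \ref{sec:applications} we show that the margin we obtain has the best possible form. We also treat signals with arbitrary real frequencies, and we construct centrally symmetric polytopes of dimension $O(d)$, with any number of vertices, in which most sets of $d$ vertices span a face.

The method is to place the frequencies on a torus of large but fixed dimension $D$, and to build $v$ from one bump at each point of $\JJ$. Most points are isolated, and low-pass sampling handles them at a constant cost each. A point with a neighbor at distance $1/R$ needs a bump of width $1/R$. We make such a bump from few frequencies, and accept in exchange many faint copies of it elsewhere on the torus. The copies must have small second derivatives, so that they do not spoil the other peaks, and this costs a fixed power of $R$. But the proportion of such points is only of order $R^{-D}$. For large $D$ the costs of the successive scales form a convergent series, and no logarithm appears.

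Several ingredients are familiar. Dual certificates come from \cite{CRT} and \cite{Fuchs}, and fixing both the value and the slope at each peak is the device of Cand\`es and Fernandez-Granda \cite{CFG}. Random dilation of the spectrum, and rounds that each dispose of most of the remaining frequencies, are standard in sparse Fourier algorithms \cite{GGIMS}, \cite{HIKP}. The constants in our theorem are very large, and we do not propose the construction for practical use.

\section{General Properties of Certifying Sets}\label{sec:general}

This section collects the standard consequences of Definition \ref{def:certify}; see \cite{FR}. We write $\JJ'=\Z_N\setminus\JJ$, and $h_\JJ$ for the restriction of $h\in\C^N$ to $\JJ$. Let $A_\II$ be the matrix with entries $e(jt/N)$, where $t\in\II$ and $j\in\Z_N$. By Fourier inversion the vector of samples of $f$ on $\II$ is $N^{-1}A_\II\FF f$. If $\II$ certifies $\JJ$ then so does any larger index set, with the same margin.

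\begin{lemma}\label{lem:nsp}
Suppose $\II$ certifies $\JJ$ with margin $\gamma$.

(i) If $A_\II h=0$ then
\begin{equation}\label{eq:nsp}
\|h_\JJ\|_1\le(1-\gamma)\|h_{\JJ'}\|_1 .
\end{equation}

(ii) For every $f\in\C^N$, every solution $g$ of \eqref{eq:BP} satisfies
\[
\|\FF g-\FF f\|_1\le\frac4\gamma\,\|(\FF f)_{\JJ'}\|_1 .
\]
In particular, if $f\in\BB^\JJ$ then $f$ is the only solution.
\end{lemma}

\begin{IEEEproof}
Choose $s$ with $s(j)h(j)=|h(j)|$ on $\JJ$, and let $v$ be as in Definition \ref{def:certify}. Since $A_\II h=0$ we have $\sum_jv(j)h(j)=0$, which gives (i). For (ii), put $h=\FF g-\FF f$. From $\|\FF g\|_1\le\|\FF f\|_1$ we get
\[
\|h_{\JJ'}\|_1\le\|h_\JJ\|_1+2\|(\FF f)_{\JJ'}\|_1 .
\]
By (i), $\gamma\|h_{\JJ'}\|_1\le2\|(\FF f)_{\JJ'}\|_1$ and $\|h\|_1\le2\|h_{\JJ'}\|_1$.
\end{IEEEproof}

\section{Sampling Sets of Linear Size}\label{sec:main}

\subsection{The Main Result}

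\begin{theorem}\label{thm:main}
For each $\varepsilon>0$ there is a constant $C(\varepsilon)$ with the following property. Let $N\ge2$, $1\le d\le N$ and $0<\delta\le1/2$. There is a random index set $\II\subseteq\Z_N$, always of size
\[
|\II|\le C(\varepsilon)\,d\log(1/\delta),
\]
such that for every fixed $\JJ\subseteq\Z_N$ with $|\JJ|\le d$, with probability at least $1-\delta$,
\[
\II \text{ certifies } \JJ \text{ with margin } \tfrac1{18}(d/N)^{\varepsilon}.
\]
On this event basis pursuit recovers every $f\in\BB^\JJ$ exactly, and for every $f\in\C^N$ its solutions satisfy
\[
\|\FF g-\FF f\|_1\le72\,(N/d)^\varepsilon\,\|(\FF f)_{\JJ'}\|_1 .
\]
\end{theorem}

For exact recovery one may take $\varepsilon=1$, so the constant is absolute. The order $d$ cannot be improved, since $\BB^\JJ$ has dimension $d$ when $|\JJ|=d$. By the lower bound of \cite{FPRU} quoted above, the exceptional event cannot be removed.

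\begin{remark}
Any $2d$ consecutive indices form a universal sampling set \cite{OSW}, and we may add them to $\II$. The enlarged set still has size $O(d)$. It determines every signal with at most $d$ frequencies, even on the exceptional event.
\end{remark}

We now fix the notation for the construction. Put
\[
D=\max\{13,\lceil2/\varepsilon\rceil\},\quad H=2d^{1/D},\quad \T=(\R/H\Z)^D .
\]
The letter $C$ denotes constants that depend only on $D$. We write $|y|$ for the Euclidean norm on $\R^D$ and $\dist$ for the induced distance on $\T$. Functions on $\T$ are identified with periodic functions on $\R^D$. For $Y\subset\T$, the set $\widetilde Y$ is its preimage in $\R^D$. A \emph{polynomial with spectrum in} $\Omega\subset\Z^D$ is a linear combination of the functions $e(\omega\cdot y/H)$, $\omega\in\Omega$. For a twice differentiable function $g$ let
\[
[g](y)=\sum_{|a|\le2}|\partial^ag(y)|,\qquad\|g\|=\sup_y\,[g](y).
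\]

The \emph{scales} are the numbers $R=R_0,2R_0,4R_0,\dots,R_*$. Here $R_0\ge4$ is a large power of $2$ that depends only on $D$, and $R_*$ is the first number in the sequence with $R_*^{11}>d$. None of the constants $C$ depends on $R_0$, so we may choose $R_0$ last.

\subsection{Bumps and Their Copies}

Let $\varphi(y)=\exp(-|y|^2/(1-|y|^2))$ for $|y|<1$, and $\varphi(y)=0$ otherwise. This function is smooth, $\varphi(0)=1$, and
\begin{equation}\label{eq:phi}
0\le\varphi(y)\le1-|y|^2,\qquad|y|\le1 .
\end{equation}
The bumps at scale $R$ are
\[
u_0(y)=\varphi(Ry),\qquad u_r(y)=y_r\,\varphi(Ry),\quad1\le r\le D .
\]
We first make them bandlimited.

\begin{lemma}\label{lem:bumps}
There are Schwartz functions $\tilde u_0,\dots,\tilde u_D$ on $\R^D$ whose Fourier transforms vanish for $|\xi|_\infty>R^{1+1/D}$, with
\begin{align*}
[\tilde u_r](y)&\le CR^{2}(1+R|y|)^{-D-2},\\
[\tilde u_r-u_r](y)&\le CR^{-1}(1+R|y|)^{-D-2}.
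\end{align*}
\end{lemma}

\begin{IEEEproof}
Write $u_r(y)=g(Ry)$, where $g$ is $\varphi$ or $R^{-1}y_r\varphi$. Fix a smooth $\chi$ that is supported in $[-1,1]^D$ and equals $1$ on $[-\frac12,\frac12]^D$. Define $\tilde g$ to have Fourier transform $\hat g(\xi)\chi(\xi/R^{1/D})$, and put $\tilde u_r(y)=\tilde g(Ry)$.

The transform of $g-\tilde g$ vanishes for $|\xi|_\infty\le R^{1/D}/2$, and $\hat g$ and its derivatives decay faster than any power. Hence each Schwartz seminorm of $g-\tilde g$ is $O(R^{-3})$, and each Schwartz seminorm of $\tilde g$ is $O(1)$. Rescaling multiplies derivatives of order at most two by at most $R^2$.
\end{IEEEproof}

These functions still use too many frequencies. We thin the spectrum by adding translated copies, with the weights given by the next lemma. At scale $R$ put
\[
\eta=R^{-D-9}.
\]

\begin{lemma}\label{lem:weights}
If $R_0$ is large enough then for each $R\ge R_0$ there is a sequence $(w_k)_{k\in\Z}$ with $w_0=1$ and
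\begin{equation}\label{eq:weights}
|w_k|\le CR^{-3}(1+\eta|k|)^{-D-2},\qquad k\ne0,
\end{equation}
such that $\sum_kw_ke(-k\theta)$ vanishes outside a set $\Theta_R\subset\R/\Z$ of measure at most $2R^{-D-2}$.
\end{lemma}

\begin{IEEEproof}
Let $S=R^7$. Choose $\lambda_1,\dots,\lambda_S$ independently and uniformly in $\R/\Z$, and put $\kappa(k)=S^{-1}\sum_ie(k\lambda_i)$. For $k\ne0$, Hoeffding's inequality, applied to the real and imaginary parts, gives
\[
\Prob\bigl(|\kappa(k)|>R^{-3}\bigr)\le4e^{-R/4}.
\]
For large $R$ we have $8R^{D+12}e^{-R/4}<1$. So we can fix the $\lambda_i$ with $|\kappa(k)|\le R^{-3}$ for all $0<|k|\le R^3/\eta$.

Let $\psi$ be a Schwartz function on $\R$ with $\psi(0)=1$ and with $\hat\psi$ supported in $[-1,1]$. Put $w_k=\psi(\eta k)\kappa(k)$. We have $|\psi(\eta k)|\le C(1+\eta|k|)^{-D-3}$. This gives \eqref{eq:weights}, using the bound on $\kappa$ when $|k|\le R^3/\eta$ and the spare power of $1+\eta|k|$ otherwise. By Poisson summation, $\sum_kw_ke(-k\theta)=0$ unless $\theta$ is within $\eta$ of some $\lambda_i$. The set of such $\theta$ has measure at most $2\eta S=2R^{-D-2}$.
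\end{IEEEproof}

At the first scale $R_0$ we make no copies. There we use instead the weights $w_0=1$ and $w_k=0$ for $k\ne0$, and we set $\Theta_{R_0}=\R/\Z$.

\subsection{The Sampling Set}

For each scale choose $\alpha_R$ uniformly in $[0,H)^D$, independently, and define
\[
\Omega_R=\{\omega\in\Z^D\colon|\omega|_\infty\le HR^{1+1/D},\ \omega\cdot\alpha_R/H\in\Theta_R\}.
\]
Let $\Omega$ be the union of the $\Omega_R$. The first condition on $\omega$ admits at most $(3H)^DR^{D+1}=6^DdR^{D+1}$ vectors. For $\omega\ne0$ the number $\omega\cdot\alpha_R/H$ is uniform modulo $1$. Since $0\in\Omega_{R_0}$,
\begin{equation}\label{eq:size}
\E|\Omega|\le6^Dd\Bigl(R_0^{D+1}+\sum_{R>R_0}\frac2R\Bigr)\le C_1d,
\end{equation}
where $C_1=6^D(R_0^{D+1}+1)$.

Finally, choose $a\in\Z_N^D$ uniformly, independently of the $\alpha_R$, and put
\begin{equation}\label{eq:I0}
\II_0=\{\omega\cdot a \bmod N\colon\omega\in\Omega\}.
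\end{equation}
The set in Theorem \ref{thm:main} will be a union of independent copies of $\II_0$. Note that nothing in the construction depends on $\JJ$.

The work is in the following statement about the torus.

\begin{proposition}\label{prop:torus}
Let $\JJ$ be a set with at most $d$ elements. Let $\tau\colon\JJ\to\T$ be a random map, independent of the $\alpha_R$, such that for all $j\ne j'$ and all $\rho>0$,
\begin{equation}\label{eq:pairs}
\Prob\bigl(0<\dist(\tau(j),\tau(j'))\le\rho\bigr)\le(4\rho/H)^D .
\end{equation}
Put $T=\tau(\JJ)$. Then with probability at least $7/8$ the following holds. For every $s\colon T\to\C$ with $|s|\le1$ there is a polynomial $V$ with spectrum in $\Omega$ such that $V=s$ on $T$ and
\begin{equation}\label{eq:peak}
|V(y)|\le1-\tfrac12\min\{1,\dist(y,T)^2\},\qquad y\in\T .
\end{equation}
\end{proposition}

\section{Construction of the Certificates}\label{sec:proof}

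We prove Proposition \ref{prop:torus} in three steps. We assign a scale to each point of $T$, we estimate the total effect of the copies, and we correct for that effect. Theorem \ref{thm:main} follows at the end of the section.

\subsection{Assigning Scales}

At scale $R$, give $\Z\times\R^D$ the norm and the weight
\[
|(k,y)|_R=\eta|k|+R|y|,\qquad W(z)=(1+|z|_R)^{-D-2}.
\]
Call $x\in T$ \emph{crowded at scale} $R$ if another point of $T$ lies within distance $2/R$ of it.

We go through the scales in increasing order. At scale $R$ the \emph{candidates} are the points of $T$ that have not yet been assigned a scale and are not crowded at scale $R$. Let $K_R$ be the set of candidates. At scale $R_0$ we accept all of them. At a scale $R>R_0$ we accept $x\in K_R$ if
\begin{equation}\label{eq:Gamma}
\Gamma(x):=\sum_{k\ne0}\ \sum_{x'\in\widetilde{K}_R}W(k,\,x'+k\alpha_R-x)\le1 .
\end{equation}
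This does not depend on the representative of $x$ in $\R^D$. The accepted points are assigned the scale $R$, and they form a set $T_R$. This procedure is only part of the analysis; the decoder does not carry it out.

\begin{lemma}\label{lem:rounds}
If $R_0$ is large enough then with probability at least $7/8$ every point of $T$ is assigned a scale.
\end{lemma}

\begin{IEEEproof}
Let $X_R$ be the number of points crowded at scale $R$, and let $Y_R$ be the number of candidates rejected at scale $R$. The number $Z_R$ of points still unassigned after scale $R$ is at most $X_R+Y_R$. By \eqref{eq:pairs}, and since $H^D=2^Dd$ and $D\ge13$,
\begin{equation}\label{eq:X}
\E X_R\le d^2\Bigl(\frac8{RH}\Bigr)^D\le4^DdR^{-13}.
\end{equation}

We have $Y_{R_0}=0$. For $R>R_0$, condition on $\tau$ and on the shifts at smaller scales. These determine $K_R$ and $Z_{R/2}$, and $|K_R|\le Z_{R/2}$. For $k\ne0$ the point $k\alpha_R$ is uniform on $\T$. So for each candidate $x$ the conditional expectation of $\Gamma(x)$ is
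\begin{align*}
\frac{|K_R|}{H^D}\sum_{k\ne0}\int_{\R^D}W(k,y)\,dy
&\le\frac{C|K_R|}{(HR)^D}\sum_{k\ne0}(1+\eta|k|)^{-2}\\
&\le\frac{C|K_R|}{(HR)^D\eta}\le\frac{C|K_R|R^9}{d}.
\end{align*}
By Markov's inequality the conditional expectation of $Y_R$ is at most $CZ_{R/2}^2R^9/d$. On the event $Z_{R/2}\le d(R/2)^{-11}$ this is at most $CdR^{-13}$.

Combining this with \eqref{eq:X} and using Markov's inequality again, the probability that $R$ is the first scale with $Z_R>dR^{-11}$ is at most $CR^{-2}$. The sum over all scales is at most $1/8$ when $R_0$ is large. Outside these events $Z_{R_*}\le dR_*^{-11}<1$.
\end{IEEEproof}

\subsection{The Effect of the Copies}

Fix a scale $R$. Let $b=(b_{x,r})$ be an array of complex numbers indexed by $x\in T_R$ and $0\le r\le D$, extended periodically to $x\in\widetilde T_R$. Write $|b|_\infty$ for its largest modulus. Define
\begin{align*}
U_Rb(y)&=\sum_{x\in\widetilde T_R}\sum_{r=0}^Db_{x,r}\,u_r(y-x),\\
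P_Rb(y)&=\sum_{x\in\widetilde T_R}\sum_{r=0}^Db_{x,r}\sum_{k\in\Z}w_k\,\tilde u_r(y-x-k\alpha_R).
\end{align*}
The first is the function we would like to have, and the second is the one we can afford.

\begin{lemma}\label{lem:synthesis}
The function $P_Rb$ is a polynomial with spectrum in $\Omega_R$, and
\[
\|P_Rb-U_Rb\|\le CR^{-1}|b|_\infty .
\]
\end{lemma}

\begin{IEEEproof}
The series for $P_Rb$ converges uniformly together with its derivatives. Its Fourier coefficient at $\omega$ is a linear combination of the values of the transforms of the $\tilde u_r$ at $\omega/H$, multiplied by $\sum_kw_ke(-k\,\omega\cdot\alpha_R/H)$. By Lemmas \ref{lem:bumps} and \ref{lem:weights} this vanishes unless $\omega\in\Omega_R$.

The points of $\widetilde T_R$ are more than $2/R$ apart, because they are not crowded and $H\ge2$. Comparing volumes,
\begin{equation}\label{eq:packing}
\sum_{x\in\widetilde T_R}(1+R|x-y|)^{-D-2}\le C,\qquad y\in\R^D .
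\end{equation}
For $R=R_0$ the estimate now follows from Lemma \ref{lem:bumps}.

Let $R>R_0$, and assume that $T_R$ is not empty. Put
\[
\mathcal Z=\{(k,\,x+k\alpha_R)\colon k\in\Z,\ x\in\widetilde T_R\}.
\]
In $P_Rb-U_Rb$, the terms with $k=0$ involve $\tilde u_r-u_r$ and the others involve $w_k\tilde u_r$. By Lemma \ref{lem:bumps}, the bound \eqref{eq:weights}, and the inequality $(1+p)(1+q)\ge1+p+q$ for $p,q\ge0$,
\[
[P_Rb-U_Rb](y)\le CR^{-1}|b|_\infty\sum_{z\in\mathcal Z}W\bigl(z-(0,y)\bigr).
\]

It remains to bound the last sum. Bounded subsets of $\mathcal Z$ are finite, so there is a point $z_0=(k_0,x_0+k_0\alpha_R)$ of $\mathcal Z$ nearest to $(0,y)$. For every $z\in\mathcal Z$ we have $|z-z_0|_R\le2|z-(0,y)|_R$. The sum is therefore at most $2^{D+2}$ times
\[
\sum_{z\in\mathcal Z}W(z-z_0)=\sum_{k\in\Z}\ \sum_{x\in\widetilde T_R}W(k,\,x+k\alpha_R-x_0).
\]
The terms with $k=0$ contribute at most $C$, by \eqref{eq:packing}. The others contribute at most $\Gamma(x_0)\le1$, by \eqref{eq:Gamma}.
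\end{IEEEproof}

\subsection{Correcting Values and Slopes}

The copies perturb the value and the gradient at every peak. We choose the coefficients so that this perturbation is cancelled exactly.

\begin{IEEEproof}[Proof of Proposition \ref{prop:torus}]
We work on the event of Lemma \ref{lem:rounds}, so that $T$ is the disjoint union of the $T_R$. For an array $b$ indexed by $T\times\{0,\dots,D\}$, let $Ub=\sum_RU_Rb$ and $Pb=\sum_RP_Rb$, where each term uses the entries indexed by $T_R$. By Lemma \ref{lem:synthesis}, $Pb$ has spectrum in $\Omega$, and if $R_0$ is large enough then
\begin{equation}\label{eq:contraction}
\|Pb-Ub\|\le\frac{2C}{R_0}|b|_\infty\le\frac18|b|_\infty .
\end{equation}
This is the last condition on $R_0$.

Fix $s$. For $n\in C^2(\T)$ define the array $b(n)$ by
\[
b(n)_{x,0}=s(x)-n(x),\qquad b(n)_{x,r}=-\partial_rn(x),\quad r\ge1 .
\]
Then $|b(n)|_\infty\le1+\|n\|$ and $|b(n)-b(n')|_\infty\le\|n-n'\|$. By \eqref{eq:contraction} the map $n\mapsto Pb(n)-Ub(n)$ is a contraction of $C^2(\T)$. Its fixed point $n$ satisfies $\|n\|\le(1+\|n\|)/8$, so $\|n\|\le1/7$. Put
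\[
V=Pb(n)=Ub(n)+n .
\]
This is a polynomial with spectrum in $\Omega$.

Around each $x\in\widetilde T_R$ take the ball of radius $1/R$. These balls, taken over all scales, are disjoint, because no point is crowded at its own scale. Outside them $V=n$, so $|V|\le1/7$ and \eqref{eq:peak} holds.

Now let $y$ lie in the ball around $x\in\widetilde T_R$. Put $\rho=|y-x|$ and $\phi=\varphi(R(y-x))$. Then
\[
V(y)=\phi\,\bigl(s(x)+\mathcal R(y)\bigr)+(1-\phi)\,n(y),
\]
where $\mathcal R(y)=n(y)-n(x)-\nabla n(x)\cdot(y-x)$. In particular $V(x)=s(x)$. By Taylor's formula $|\mathcal R(y)|\le\rho^2/7$, and by \eqref{eq:phi} we have $1-\phi\ge\rho^2$. Hence
\[
|V(y)|\le\phi+\frac{\rho^2}7+\frac{1-\phi}7
=1-\frac67(1-\phi)+\frac{\rho^2}7\le1-\frac{\rho^2}2 .
\]
Since $\dist(y,T)\le\rho$, this gives \eqref{eq:peak}.
\end{IEEEproof}

\subsection{Returning to $\Z_N$}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
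With $a$ as in \eqref{eq:I0}, define the homomorphism
\[
\tau\colon\Z_N\to\T,\qquad\tau(j)=Hja/N .
\]
Then $e(\omega\cdot\tau(j)/H)=e(j(\omega\cdot a)/N)$. So if $V$ has spectrum in $\Omega$, the function $v=V\circ\tau$ has the form required in Definition \ref{def:certify} for the set $\II_0$.

Let $j\ne0$ have order $q$ in $\Z_N$. Then $\tau(j)$ is uniform on the grid $(H/q)\Z^D$ in $\T$. If $\rho<H/q$, no nonzero grid point is within $\rho$ of the origin. Otherwise at most $(2\rho q/H+1)^D\le(3\rho q/H)^D$ of the $q^D$ grid points are. Thus
\begin{equation}\label{eq:gridpairs}
\Prob\bigl(0<\dist(\tau(j),0)\le\rho\bigr)\le(3\rho/H)^D ,
\end{equation}
and the restriction of $\tau$ to $\JJ$ satisfies \eqref{eq:pairs}.

The map $\tau$ fails to be injective only if some prime factor of $N$ divides every coordinate of $a$. This has probability at most $\sum_{p\ge2}p^{-D}\le2^{1-D}$. Put $\sigma=\frac13(d/N)^{1/D}$. By \eqref{eq:gridpairs}, the probability that $0<\dist(\tau(j),0)\le\sigma$ for some $j$ is at most $N(3\sigma/H)^D=2^{-D}$. So with probability at least $7/8$ the $N$ points $\tau(j)$ are distinct and more than $\sigma$ apart.

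Suppose that this holds and that the conclusion of Proposition \ref{prop:torus} holds. By \eqref{eq:peak}, $\II_0$ then certifies $\JJ$ with margin
\[
\frac{\sigma^2}2=\frac1{18}\Bigl(\frac dN\Bigr)^{2/D}\ge\frac1{18}\Bigl(\frac dN\Bigr)^{\varepsilon}.
\]
By \eqref{eq:size}, $|\II_0|\le4C_1d$ with probability at least $3/4$. Replace $\II_0$ by the empty set when it is larger than this. The resulting set certifies $\JJ$ with probability at least $1-\frac18-\frac18-\frac14=\frac12$.

Let $\II$ be the union of $\lceil\log_2(1/\delta)\rceil$ independent copies of this set. It certifies $\JJ$ if any one of the copies does. The statements about basis pursuit follow from Lemma \ref{lem:nsp}.
\end{IEEEproof}

\section{A Lower Bound, Continuous-Time Signals, and Polytopes}\label{sec:applications}

Averaging Theorem \ref{thm:main} over $\JJ$ gives a statement about a single sampling pattern.

\begin{corollary}\label{cor:fixed}
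For all $N,d,\varepsilon,\delta$ as in Theorem \ref{thm:main} there is a fixed set $\II$, with $|\II|\le C(\varepsilon)d\log(1/\delta)$, that certifies a proportion at least $1-\delta$ of all spectra of size $d$ with margin $\frac1{18}(d/N)^\varepsilon$.
\end{corollary}

\subsection{The Size of the Margin}

The margin tends to zero with $d/N$. This cannot be avoided, even with arbitrary linear measurements. The proof is the volume argument of \cite{LN}, \cite{FPRU} and \cite{DIPW}, applied to the good spectra only.

\begin{theorem}\label{thm:lower}
Let $A$ be a complex $m\times N$ matrix and $0<\gamma\le1$. Suppose that for at least half of the sets $\JJ$ of size $d$, every $h\in\ker A$ satisfies \eqref{eq:nsp}. Then
\[
m\ge\frac{d\log(N/4d)-\log4}{4\log(5/\gamma)} .
\]
\end{theorem}

\begin{IEEEproof}
Call these sets good. A given set of size $d$ shares more than $d/2$ elements with a proportion at most $2^d(d/N)^{d/2}$ of all sets of size $d$. Choosing greedily, we find at least $\frac12(N/4d)^{d/2}$ good sets, any two of which share at most $d/2$ elements.

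Let $\JJ$ and $\mathcal K$ be two of them, and put $\ell=|\JJ\setminus\mathcal K|\ge d/2$. Suppose $\mathbf 1_\JJ-\mathbf 1_{\mathcal K}-g\in\ker A$. Then \eqref{eq:nsp} gives
\[
\ell-\|g_\JJ\|_1\le(1-\gamma)(\ell+\|g_{\JJ'}\|_1),
\]
so $\|g\|_1\ge\gamma d/2$. In the quotient of $\ell^1$ by $\ker A$, our indicator vectors therefore have norm at most $d$ and are at least $\gamma d/2$ apart. The quotient has real dimension at most $2m$. Comparing volumes, there are at most $(1+4/\gamma)^{2m}\le(5/\gamma)^{2m}$ such vectors.
\end{IEEEproof}

Thus a constant margin requires order $d\log(N/d)$ measurements, and with $O(d)$ measurements the margin is at most a fixed power of $d/N$ when this ratio is small. Theorem \ref{thm:main} shows that the power can be as small as we please.

\subsection{Continuous-Time Signals}

The number of samples in Theorem \ref{thm:main} does not involve $N$, and the grid of frequencies can be dispensed with. For a complex Borel measure $\mu$ on $\R$ let $f_\mu(t)=\int e(\xi t)\,d\mu(\xi)$.

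\begin{theorem}\label{thm:continuous}
There is an absolute constant $C_2$ with the following property. Let $d\ge1$, $\Delta>0$ and $0<\delta\le1/2$. There is a random set of at most $C_2d\log(1/\delta)$ real times such that, for every fixed $\JJ\subset\R$ consisting of at most $d$ points at least $\Delta$ apart, the following holds with probability at least $1-\delta$. Each measure $\mu$ carried by $\JJ$ is the unique measure of least total variation among all $\nu$ with $f_\nu=f_\mu$ at these times.
\end{theorem}

The separation $\Delta$ affects where the samples are taken, but not how many there are.

\begin{IEEEproof}
Take $D=13$. Choose $a$ uniformly in $[0,1/\Delta]^D$, use the times $\omega\cdot a$ with $\omega\in\Omega$, and put $\tau(\xi)=H\xi a\in\T$. Almost surely $a_1/a_2$ is irrational, and then $\tau$ is injective on $\R$.

If $|\xi-\xi'|\ge\Delta$, the coordinates of $(\xi-\xi')a$ are independent and uniform on an interval of length at least $1$. Each is within $\rho/H$ of an integer with probability at most $4\rho/H$, so \eqref{eq:pairs} holds. By Proposition \ref{prop:torus} we obtain, for every $s$ on $\JJ$ with $|s|\le1$, a function $v=V\circ\tau$ with $v=s$ on $\JJ$ and $|v|<1$ on $\R\setminus\JJ$.

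Let $h=\nu-\mu$, where $f_\nu=f_\mu$ at the sampling times. Then $\int v\,dh=0$. Choosing $s$ as in Lemma \ref{lem:nsp}, we see that either $h=0$ or $|h|(\JJ)<|h|(\R\setminus\JJ)$. In the second case $\nu$ has strictly larger total variation than $\mu$. The size of the sampling set and the probability of success are controlled as in the proof of Theorem \ref{thm:main}.
\end{IEEEproof}

\subsection{Centrally Symmetric Polytopes}

A centrally symmetric polytope with $2N$ vertices has at most $2^d\binom Nd$ simplicial faces of dimension $d-1$, one for each set of $d$ vertices with no antipodal pair. In dimension $n$, all such sets can span faces only if $d=O(n/\log(N/n))$ \cite{LN}. For a Gaussian projection of the cross-polytope, the same order of $d$ is the limit even if we ask only that most of them do \cite{DT}. The second restriction turns out to be a feature of the Gaussian model.

\begin{corollary}\label{cor:polytope}
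There is an absolute constant $C_3$ such that for all $N\ge2$, $1\le d\le N$ and $0<\delta\le1/2$ there is a centrally symmetric polytope of dimension at most $C_3d\log(1/\delta)$ with $2N$ vertices and at least $(1-\delta)2^d\binom Nd$ faces of dimension $d-1$.
\end{corollary}

\begin{IEEEproof}
Take $\II$ from Corollary \ref{cor:fixed}, with $\varepsilon=1$, and add the indices $0$ and $1$. Regard the columns $p_j$ of $A_\II$ as points of $\R^{2|\II|}$. The $2N$ points $\pm p_j$ are distinct and lie on a sphere, so they are the vertices of their convex hull.

Suppose $\II$ certifies $\JJ$, and let $s\colon\JJ\to\{\pm1\}$. The real part of the corresponding $v$ defines a linear functional that equals $1$ at the points $s(j)p_j$, $j\in\JJ$, and is less than $1$ at all other vertices. These $d$ points are linearly independent by \eqref{eq:nsp}. So they span a face of dimension $d-1$.
\end{IEEEproof}

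We do not know the best constant in Theorem \ref{thm:main}, or how quickly $\delta$ can tend to zero while the number of samples remains $O(d)$.

\appendices
\section{Additional References}

Decoders other than basis pursuit have long been known to need only $O(d)$ measurements. Prony's method uses $2d$ consecutive samples. Peeling decoders use $O(d)$ samples for random spectra and suitable $N$ \cite{PR}, and message passing with spatially coupled matrices reaches the information-theoretic rate for random signals \cite{DJM}.

For $\ell^1$ minimization, random spectra were treated in \cite{CR} and frequencies off the grid in \cite{TBSR}, in both cases with logarithmic factors. Recovery of all sparse signals at once is usually obtained from the restricted isometry property; see \cite{HR} and the recent paper \cite{BIK}. Building a certificate from successive independent batches of samples is the idea of Gross's golfing scheme \cite{Gross}, although our batches are used differently. Barvinok, Lee and Novik \cite{BLN} used trigonometric curves to construct centrally symmetric polytopes with arbitrarily many vertices in which most sets of $d$ vertices span a face, for fixed $d$ and large dimension.

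\end{document}
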